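\documentclass[aps,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Two-State Order at All Temperatures for Arbitrary Quenched Disorder in Apollonian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ising model on the Apollonian network is ordered at every finite temperature, for every nonconstant distribution of independent bonds with a finite moment of some positive order. The renormalized couplings grow exponentially, at a rate bounded below independently of disorder and temperature, and the replica overlap takes only two values $\pm q$. The spin-glass order parameter $q$ is a continuous function of the bond distribution. The jumps of $q$ found numerically in the $\pm J$ model therefore do not occur in the thermodynamic limit.
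\end{abstract}
\maketitle

Apollonian networks~\cite{Andrade,Doye} are planar, scale-free and small-world, and their recursive construction makes spin systems on them exactly renormalizable. With uniform bonds, the Ising ferromagnet on such a network is ordered at every temperature and the antiferromagnet at none~\cite{Andrade,AH,Serva}. For quenched random bonds, Kaplan, Hinczewski, and Berker~\cite{KHB} followed the renormalization-group (RG) flows of several two-valued distributions numerically and found order up to infinite temperature. They also reported that the spin-glass (SG) order parameter of the $\pm J$ model jumps, both at the boundary of the ferromagnetic phase and at the pure antiferromagnet. Replica calculations likewise give an infinite transition temperature on uncorrelated scale-free graphs of degree exponent at most 3~\cite{Kim}. The closest rigorous results concern diamond hierarchical lattices, where SG order was proved by Collet and Eckmann~\cite{CE} for very many branches and by Pei~\cite{Pei} for few. Those proofs apply below a finite temperature and need a bond distribution with a bounded density, which excludes $\pm J$ and diluted bonds.

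Here we treat general bond distributions on the Apollonian network rigorously, with no assumption of symmetry, density or low temperature. We show that any randomness at all produces order, that the ordered state is unique up to spin reversal, and that the SG order parameter has no jumps. The precise statement is the Theorem under \emph{Results}. The main tool is an anticoncentration bound for the free energy of an Ising chain, in the spirit of the Littlewood--Offord and Kolmogorov--Rogozin inequalities for sums~\cite{LO}. Unlike limit theorems for nonstationary matrix products~\cite{GKM}, it needs no moment bound on the couplings, which here diverge. The passage from strong couplings to local order, through a chain of nested cells, follows Refs.~\cite{CE,Pei}.

\medskip
\noindent{\em Network structure --} A triangle of level $0$ consists of three corner sites. A triangle $t$ of level $n\ge1$ has corners $1,2,3$, a center $0$ joined to them by spokes $J_1,J_2,J_3$, and three children $t_1,t_2,t_3$ of level $n-1$. The corners of $t_i$ are the center and the two corners of $t$ other than $i$. The bonds of $t$ are its spokes and those of its descendants, so different children share no bond. There are fewer than $3^{n+1}/2$ of them, and $\|t\|$ denotes the sum of their absolute values. The $n$th-generation network is a level-$n$ triangle with three outer bonds added. A site has level $j$ if it is the center of a level-$j$ triangle. As $n\to\infty$ such sites form a fraction $2\cdot3^{-j}$ of the network. Those of level 1 are the ``interior sites'' of Ref.~\cite{KHB}.

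The Hamiltonian is $-\beta{\cal H}=\sum_{\langle ij\rangle}J_{ij}s_is_j$, with $s_i=\pm1$. The $J_{ij}$ are independent with distribution $P$, which thus includes the temperature. Throughout we assume
\begin{equation}\label{mom}
\E|J|^\nu\le C_0\quad\text{for some }0<\nu\le1,\ C_0<\infty .
\end{equation}
We call $P$ \emph{random} if it is not a point mass. The symbols $\Pr$ and $\E$ refer to the disorder, and $\langle\cdot\rangle$ to the thermal average. ``With high probability'' means with probability tending to 1 as the level tends to infinity.

\medskip
\noindent{\em Exact renormalization-group transformation --} Let $F_t(s)$ be the logarithm of the partition function of $t$ with corner spins $s=(s_1,s_2,s_3)$. Then $F_t=0$ at level 0, and
\begin{equation}\label{rg}
F_t(s)=\ln\sum_{s_0}\exp\sum_{i=1}^3\big(J_is_0s_i+F_{t_i}\big).
\end{equation}
Since $F_t(-s)=F_t(s)$, $F_t$ is a constant plus three pair couplings, and Eq.~\eqref{rg} is the star-triangle recursion of Ref.~\cite{KHB}. The distribution of $F_t$ is invariant under permutations of the corners. Given $s$, the center feels the field
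\begin{equation}\label{field}
h_t(s)=\sum_iL_is_i=\sum_i\Big[J_is_i+\tfrac12\big(F_{t_i}|_{s_0=+}-F_{t_i}|_{s_0=-}\big)\Big],
\end{equation}
where $L_i$ are the renormalized spokes. Identifying $s$ with $-s$ leaves four \emph{classes} of corner configurations. A \emph{gap} is the difference of $F_t$ between two classes.

We follow one function along the flow. Label the corners $u,v,w$. Let $\omega_\pm(\sigma)\ge0$, $\sigma=\pm1$, be weights, with neither $\omega_+$ nor $\omega_-$ identically zero, and put
\begin{equation}\label{psi}
\Psi_\omega=\ln\sum_\sigma\omega_+(\sigma)e^{F_t(+,+,\sigma)}-\ln\sum_\sigma\omega_-(\sigma)e^{F_t(+,-,\sigma)} .
\end{equation}
This is twice the effective $uv$ coupling when $t$ is embedded in an environment $\omega$. For $t$ of level $n$ define
\[
Q_n(r)=\sup_{\omega,\,x}\Pr(x\le\Psi_\omega\le x+r).
\]
Four properties are immediate.

(a) Every gap equals $\pm\Psi_\omega$ for a suitable labeling and $\omega$.

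(b) Let $t'$ be the level-$j$ descendant of $t$ on the side $uv$. Given the bonds outside $t'$, $\Psi_\omega$ is a variable of the same form for $t'$. Hence $Q_n(r)\le Q_j(r)$ for $j\le n$.

(c) $Q_n(kr)\le kQ_n(r)$ for positive integers $k$.

(d) Changing the bonds by $\delta J$ changes $\Psi_\omega$ by at most $2\sum|\delta J|$.

\medskip
\noindent{\em Anticoncentration along a side --} Put $T_n=t$, and let $T_{k-1}$ be the child of $T_k$ on the side $uv$. Thus $T_k$ has corners $u,v,w_k$ and center $w_{k-1}$. Its other children are $U_k$, with corners $(u,w_{k-1},w_k)$, and $V_k$, with corners $(v,w_{k-1},w_k)$. \emph{Layer} $k$ consists of $U_k$, $V_k$ and the spokes $J^u_k,J^v_k,J^w_k$ of $T_k$. The layers are independent. For $s_u=+$ and $s_v=-$, the spins on $w_0,\dots,w_n$ form a chain with transfer matrices $e^{\Lambda_k(\sigma,\sigma')}$, where
\begin{equation}\label{layer}
\Lambda_k(\sigma,\sigma')=F_{U_k}(+,\sigma,\sigma')+F_{V_k}(-,\sigma,\sigma')+(J_k^u-J_k^v)\sigma+J_k^w\sigma\sigma' .
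\end{equation}
We call the layer \emph{$R$-sharp} if one entry of $\Lambda_k$ exceeds each of the other three by at least $R$.

\smallskip
\noindent{\bf Lemma 1.} {\em Let $0<\kappa<1$, $\ell=2\lfloor12/\kappa\rfloor+1$ and $R>r+(\ell+1)\ln2$. If each layer $k>j$ is $R$-sharp with probability at least $\eta$, then for $n\ge j$}
\[
Q_n(r)\le\kappa+\big[1-(\eta/2)^\ell\big]^{\lfloor(n-j)/\ell\rfloor}.
\]

\noindent{\em Proof.} Exchanging $(U_k,J_k^u)$ with $(V_k,J_k^v)$ preserves the distribution of the bonds. It has no effect when $s_u=s_v$, and it replaces $\Lambda_k(\sigma,\sigma')$ by $\Lambda_k(-\sigma,-\sigma')$. We draw the bonds, hold them fixed, and then make the exchange in layer $k$ if $\epsilon_k=-1$, where $\epsilon_0,\dots,\epsilon_n$ are independent fair signs.

The first logarithm in Eq.~\eqref{psi} does not depend on these signs. Absorbing $\epsilon_k$ into the spin at $w_k$, the second becomes $G=\ln\sum_\sigma\omega_-(\sigma)e^{y_n(\theta_{n+1}\sigma)}$, where $y_0=0$ and
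\begin{equation}\label{chain}
y_k(\sigma')=\ln\sum_\sigma\exp\big[y_{k-1}(\theta_k\sigma)+\Lambda_k(\sigma,\sigma')\big].
\end{equation}
Here $\theta_k=\epsilon_{k-1}\epsilon_k$ for $k\le n$ and $\theta_{n+1}=\epsilon_n$ are again independent fair signs.

For each $i$ we can write $G=\ln\sum_\sigma e^{y_i(\sigma)+z_i(\sigma)}$, with $z_i$ depending only on $\theta_{i+1},\dots,\theta_{n+1}$. Fix an interval $I$ of length $r$. Let $\rho_i$ be the supremum, over all vectors put in place of $y_i$, of the probability that $G\in I$. Conditioning on $\theta_i$ gives $\rho_{i-1}\le\rho_i$. We claim that if the $\ell$ layers ending at $i$ are all $R$-sharp, then
\begin{equation}\label{contract}
\rho_{i-\ell}\le2^{-\ell}\kappa+(1-2^{-\ell})\rho_i .
\end{equation}
If there are ${\cal N}$ disjoint blocks of this kind, it follows that $\rho_0\le\kappa+(1-2^{-\ell})^{\cal N}$. There are $\lfloor(n-j)/\ell\rfloor$ independent candidate blocks, each sharp with probability at least $\eta^\ell$. Averaging over the bonds then proves the lemma.

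To prove Eq.~\eqref{contract}, let $I'$ be $I$ extended by $\ln2$ to the left. Let $H$ be the set of real $x$ for which $\Pr(x+z_i(\sigma)\in I')\ge\kappa/2$ for some $\sigma$. If neither component of $y_i$ lies in $H$, then $G\in I$ has probability less than $\kappa$. Also, $H$ contains at most $4/\kappa$ points at mutual distances exceeding $r+\ln2$, since for each $\sigma$ such points give disjoint events. It suffices to find, for any starting vector, one choice of the $\ell$ signs that leaves both final components outside $H$.

Number the layers of the block $1,\dots,\ell$. Subtract from each $\Lambda_k$ its largest entry, which merely translates $H$. Call the other entries $-a_k$ (in the row of the largest), $-b_k$ (in its column) and $-e_k$, so that $a_k,b_k,e_k\ge R$. Replace $\ln\sum\exp$ by $\max$ in Eq.~\eqref{chain}. This lowers each final component by between $0$ and $\ell\ln2$. If the incoming vector has components $M\ge m$, the two values of $\theta_k$ give the outgoing pairs
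\begin{align*}
\text{aligned:}&\quad M,\quad\max(M-a_k,\,m-e_k),\\
\text{crossed:}&\quad\max(m,\,M-b_k),\quad\max(m-a_k,\,M-e_k).
\end{align*}
An aligned step keeps $M$, lowers $m$ by at most $e_k$, and leaves $M-m\ge R$. When $M-m\ge R$, a crossed step puts both components in $[m-e_k+R,\,M-R]$.

For $t=0,\dots,\lfloor12/\kappa\rfloor$, consider the strategy that crosses at layers $2,4,\dots,2t$ and aligns elsewhere. Let $M_t\ge m_t$ be its components after layer $2t$. Its final components are $M_t$ and $\max(M_t-A_t,B_t)$, where
\[
A_t=\min_{2t<k\le\ell}(a_k+e_{k+1}+\dots+e_\ell),\qquad B_t=m_t-(e_{2t+1}+\dots+e_\ell).
\]
By the above, $M_{t+1}\le M_t-R$, $A_{t+1}\ge A_t$ and $B_{t+1}\ge B_t+R$. Each of the three sequences $M_t$, $M_t-A_t$, $B_t$ is therefore monotone, with steps of at least $R$. Since $R-\ell\ln2>r+\ln2$, each has at most $4/\kappa$ terms $x$ for which $[x,x+\ell\ln2]$ meets $H$. There are more than $12/\kappa$ strategies, so one of them avoids $H$. \qed

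\smallskip
To detect sharp layers, define
\[
D_k=\ln\frac{\sum_{\sigma\sigma'=+}e^{\Lambda_k}}{\sum_{\sigma\sigma'=-}e^{\Lambda_k}},\qquad
D_k'=\ln\frac{\sum_{\sigma=+}e^{\Lambda_k}}{\sum_{\sigma=-}e^{\Lambda_k}} .
\]
Every entry other than the largest differs from it in $\sigma\sigma'$ or in $\sigma$. The layer is therefore $R$-sharp whenever $|D_k|,|D_k'|\ge R+\ln2$. Given all other bonds, $D_k$ has the form $\Psi_\omega$ for $U_k$ with side $w_{k-1}w_k$. Likewise $-D_k'$ has this form for $V_k$ with side $vw_{k-1}$. Hence
\begin{equation}\label{sharp}
\Pr(\text{layer $k$ is $R$-sharp})\ge1-2Q_{k-1}(2R+2\ln2).
\end{equation}

\medskip
\noindent{\em Flow to strong coupling --} We first show that any randomness, however weak, starts the flow.

\smallskip
\noindent{\bf Lemma 2.} {\em If $P$ is random, then $Q_n(r)\to0$ for every $r$.}

\noindent{\em Proof.} We begin by showing that $Q_n(r)<1$ for large $n$. Take $\alpha\ne\alpha'$ in the support of $P$, and put $d=|\alpha-\alpha'|$. Set all bonds of all $U_k$ and $V_k$ equal to $\alpha$. Their joint contribution to Eq.~\eqref{layer} is then a constant plus a multiple of $\sigma\sigma'$. Choose $J_k^w\in\{\alpha,\alpha'\}$ so that the total coefficient $c_k$ of $\sigma\sigma'$ satisfies $|c_k|\ge d/2$. Let $(J_k^u,J_k^v)$ be $(\alpha,\alpha')$ or $(\alpha',\alpha)$.

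These $2^n$ configurations all give the same first sum in Eq.~\eqref{psi}. The second sum is proportional to
\[
Z(\epsilon)=\Big\langle\prod_{k=1}^n(1+\epsilon_k\sigma_{k-1}\tanh d)\Big\rangle_0,\qquad\epsilon\in\{\pm1\}^n,
\]
where $\langle\cdot\rangle_0$ has weight $\omega_-(\sigma_n)\exp\sum_kc_k\sigma_{k-1}\sigma_k$. By redefining the signs of the spins we may assume $c_k\ge d/2$ and $\omega_-(+)\ge\omega_-(-)$. Then $\sigma_n$ and the products $\sigma_{k-1}\sigma_k$ are independent with nonnegative means, so every product of spins has nonnegative mean. Keeping only the terms built from the pairs $\sigma_0\sigma_1,\sigma_2\sigma_3,\dots$ gives
\[
Z(+,\dots,+)\ge\big[1+\tanh^2d\,\tanh(d/2)\big]^{\lfloor n/2\rfloor}.
\]
The average of $Z$ over $\epsilon$ is 1, so $Z(\epsilon)\le1$ for some $\epsilon$. Thus for large $n$, and every $\omega$, two of the configurations have values of $\Psi_\omega$ more than $r+2$ apart. Their neighborhoods $\sum|\delta J|\le1/2$ have probabilities bounded below independently of $\omega$. By (d), any interval of length $r$ misses the values of $\Psi_\omega$ on one of the two neighborhoods. Hence $Q_n(r)<1$.

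Next fix $R$ and put $R'=R+\ln2$. Choose $j_1$ with $\eta_1=1-Q_{j_1}(2R')>0$. Let $t'$ be the level-$j_1$ descendant of $V_k$ on the side $vw_{k-1}$, and choose $B$ with $\Pr(\|t'\|>B)\le\eta_1/2$. Then choose $j_2$ with $\eta_2=1-Q_{j_2}(2R'+4B)>0$.

For $k>\max(j_1,j_2)$, let $D_k^0$ be $D_k$ with the bonds of $t'$ set to zero. The event $|D_k^0|\ge R'+2B$ has probability at least $\eta_2$ and does not involve $t'$. Given the bonds outside $t'$, (b) shows that $|D_k'|\ge R'$ and $\|t'\|\le B$ hold together with probability at least $\eta_1/2$. When all three conditions hold, $|D_k|\ge R'$ as well. So every such layer is $R$-sharp with probability at least $\eta_1\eta_2/2$. As $R$ was arbitrary, Lemma 1 gives $\limsup_nQ_n(r)\le\kappa$ for every $\kappa$. \qed

\smallskip
\noindent{\bf Lemma 3.} {\em There is an absolute constant $\lambda>1$ such that, for every random $P$ and every $\gamma>0$,
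\[
Q_n(\lambda^n)\to0,\qquad Q_n(1)\le C_\gamma n^{-\gamma}.
\]
The same $C_\gamma$ serves for all distributions in a weak neighborhood of $P$ that satisfy Eq.~\eqref{mom} with the same $\nu$ and $C_0$.}

\noindent{\em Proof.} For $\kappa$ and $\ell$ as in Lemma 1, put $r_\kappa=(\ell+2)\ln2$, and choose $m_\kappa$ with $(1-4^{-\ell})^{\lfloor m_\kappa/\ell\rfloor}\le\kappa$. Suppose that $r\ge r_\kappa$ and $Q_j(r)\le1/28$. By Eq.~\eqref{sharp}, (b) and (c), each layer $k>j$ is $3r$-sharp with probability at least $1-14Q_j(r)\ge1/2$. Lemma 1 then gives
\begin{equation}\label{double}
Q_{j+m_\kappa}(2r)\le2\kappa .
\end{equation}
Let $r_*$ and $m_*$ be the constants for $\kappa=1/56$. By Lemma 2 there is $j_0$ with $Q_{j_0}(r_*+2)\le1/56$. For a distribution weakly close to $P$, the finitely many bonds of a level-$j_0$ triangle can be coupled to those drawn from $P$ so that $\sum|\delta J|\le1/2$, except with probability $1/56$. By (d), $Q_{j_0}(r_*)\le1/28$ throughout a neighborhood of $P$. The rest of the proof uses only this inequality and Eq.~\eqref{mom}.

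Iterating Eq.~\eqref{double} gives $Q_{j_0+im_*}(2^ir_*)\le1/28$ for all $i$. Put $\lambda=2^{1/(2m_*)}$. One more application of Eq.~\eqref{double}, now with any $\kappa$, gives $Q_n(\lambda^n)\le2\kappa$ for all $n$ beyond a threshold that depends only on $\kappa$ and $j_0$.

For the second bound, put $c=\nu\ln\lambda/(2\ln3)<1$, $j=\lfloor cn\rfloor$ and $B=\lambda^n/9$, and take $t'$ as in (b). Since $\|t'\|^\nu\le\sum|J|^\nu$, Markov's inequality gives
\[
\delta_n=\Pr(\|t'\|>B)\le14C_0\lambda^{-\nu n/2}.
\]
Let $\Psi^0$ be $\Psi_\omega$ with the bonds of $t'$ set to zero. Let $I$ be a unit interval, and $\tilde I$ its extension by $2B$ on each side. By (b) and (d),
\[
\Pr(\Psi_\omega\in I)\le\delta_n+Q_j(1)\Pr(\Psi^0\in\tilde I),\qquad
(1-\delta_n)\Pr(\Psi^0\in\tilde I)\le Q_n(1+8B).
\]
For large $n$, therefore,
\[
Q_n(1)\le\delta_n+2Q_n(\lambda^n)\,Q_{\lfloor cn\rfloor}(1).
\]
Since $Q_n(\lambda^n)\to0$, the numbers $u_n=n^\gamma Q_n(1)$ eventually satisfy $u_n\le1+u_{\lfloor cn\rfloor}/2$. They are thus bounded. \qed

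\medskip
\noindent{\em Calculation of local order parameters --} In this section $P$ is random. By Eq.~\eqref{field}, $2h_t(s)$ is a gap of one child plus an independent term. The thermal probability that a center opposes its field is at most $\pi_t=\max_se^{-2|h_t(s)|}$. Summing over unit intervals and over the four classes gives $\E\pi_t\le16Q_{k-1}(1)$ for $t$ of level $k$.

Given the corner spins of a triangle, define the \emph{guided} configuration by working downward and setting each center to the sign of its field. If the field vanishes, the center takes the majority of its three corners. Consider nested triangles $\Delta_k\subset\dots\subset\Delta_n$ of levels $k,\dots,n$, with the corner spins of $\Delta_n$ fixed. The thermal probability that the corners of $\Delta_k$ do not all take their guided values is at most
\begin{equation}\label{freeze}
\Pi_k=\sum_{i=k+1}^n\pi_{\Delta_i},\qquad\E\Pi_k\le\zeta_k\equiv16\sum_{i\ge k}Q_i(1).
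\end{equation}
By Lemma 3, $\zeta_k\to0$, uniformly near $P$.

Next we compare two boundary conditions $s,s'$. The pair \emph{cuts} a triangle if the two guided configurations on its corners lie in different classes. A cut triangle has one \emph{odd} corner, at which the product $s_is_i'$ differs from that at the other two. Descendants of an uncut triangle are uncut. For fixed $k$, let $W_n$ be the largest fraction of the level-$k$ descendants of a level-$n$ triangle that any pair cuts.

\smallskip
\noindent{\bf Lemma 4.} {\em $\E W_n\to0$ as $n\to\infty$.}

\noindent{\em Proof.} $W_{n+\ell}$ is at most the average of $3^\ell$ independent copies of $W_n$. Hence $\E W_n$ decreases to a limit $w$. The law of large numbers gives $(W_n-w)^+\to0$ in probability, and so $W_n\to w$ in probability. Suppose that $w>0$. Then for each $\ell$, with high probability, some pair cuts all $3^\ell$ descendants $\ell$ levels down, since otherwise $W_n\le(1-3^{-\ell})w+o(1)$.

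Let $p_{n,\ell}$ be the probability that such a pair exists with a prescribed odd corner. By symmetry, $p_{n,\ell}\ge1/3-o(1)$. If all three children are cut, the product $s_0s_0'$ must equal the product at the odd corner, and this prescribes the odd corner of each child. By independence,
\[
p_{n+1,\ell+1}\le p_{n,\ell}^3 .
\]
Thus $p_{n,\ell}\ge(p_{n+i,\ell+i})^{1/3^i}$ for every $i$, and $p_{n,\ell}\to1$ for every $\ell$. With high probability, then, each of the three corners is odd for some pair that cuts all nine grandchildren. Also with high probability, no field vanishes in the triangle or in its children.

A pair that differs only in $s_3$ cuts all three children exactly when $|L_3|>|L_1s_1+L_2s_2|$. As every corner can be odd, the $|L_i|$ satisfy the strict triangle inequalities. The center therefore follows the majority of the $\tau_is_i$, where $\tau_i=\operatorname{sgn}L_i$. Call a class \emph{unanimous} if the three $\tau_is_i$ are equal. A pair of distinct classes cuts all children exactly when neither class is unanimous, and there is one such pair for each odd corner. The same statements hold for each child, with high probability.

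Represent the three nonunanimous classes by the configurations whose center is $+$. On $t_3$ they give
\[
(s_1,s_2,s_0)=(-\tau_1,\tau_2,+),\quad(\tau_1,-\tau_2,+),\quad(\tau_1,\tau_2,+).
\]
Each of these belongs to a pair that cuts all children of $t_3$, so none is unanimous for $t_3$. The unanimous class of $t_3$ is thus $(-\tau_1,-\tau_2,+)$. If $\tau'$ denotes the signs of the renormalized spokes of $t_3$, this says that $\tau_0'\tau_1'=-\tau_1$.

The independent child $t_2$ yields the same value $-\tau_1$. Two independent, identically distributed signs that agree with high probability are deterministic with high probability. By symmetry, the three products $\tau_i'\tau_j'$ then share one value, which is $+1$ because their product is $1$. We conclude that, at all large levels and with high probability, $\tau_1=\tau_2=\tau_3=-1$ and the center opposes the majority of the corners.

This is impossible. For both $s=(+,+,+)$ and $s=(-,+,+)$, the term $s_0=-$ would be the larger one in Eq.~\eqref{rg}. Up to an error of at most $\ln2$,
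\[
F_t(+,+,+)-F_t(-,+,+)=-2J_1+\sum_{i=2,3}\big[F_{t_i}(-,+,+)-F_{t_i}(-,-,+)\big],
\]
where the arguments of $F_{t_i}$ are $s_0$, $s_1$ and the remaining corner. Each bracket changes sign when the first and third corners of $t_i$ are exchanged, so it is symmetrically distributed. By Eq.~\eqref{field}, the field $h(+,+,+)$ one level higher is then a symmetric variable plus a term bounded in probability. Since $|h|\to\infty$ in probability, this field is positive with probability tending to $1/2$. That contradicts $\tau_1=\tau_2=\tau_3=-1$. \qed

\smallskip
Now let $x$ be a uniformly chosen site of level $j$, and let $\Delta_j\subset\Delta_{j+1}\subset\cdots$ be the triangles containing it. Each is a uniformly chosen child of the next, independently of the bonds. Let $O_n(s)$ be $|\langle s_x\rangle|$, computed in $\Delta_n$ with corner spins $s$. The argument that follows applies equally to $O_n(s)=\langle s_xs_y\rangle$, with $y$ a corner of $\Delta_j$. In both cases $O_n$ depends only on the class of $s$.

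By Eq.~\eqref{freeze}, $O_n(s)$ is within $2\Pi_k$ of $O_k$ evaluated at the guided corner spins of $\Delta_k$. Comparing $(+,+,+)$ with the other three classes gives
\[
\Gamma_n\equiv\E\max_s|O_n(s)-O_n(+,+,+)|\le4\zeta_k+6\,\E W_n .
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $\Gamma_n\to0$. Using Eq.~\eqref{freeze} once more, we obtain for all $n'\ge n$
\begin{equation}\label{cauchy}
\E\max_s|O_{n'}(s)-O_n(+,+,+)|\le2\zeta_n+\Gamma_n .
\end{equation}

\medskip
\noindent{\em Results --} With the corner spins of the network fixed, let $q_j$ be the limit as $n\to\infty$ of $\E\langle s_x\rangle^2$, averaged over the sites of level $j$. The SG order parameter of the whole network is $q=\sum_j2\cdot3^{-j}q_j$, and that of Ref.~\cite{KHB} is $q_1$. The overlap of two thermally independent replicas on $N$ sites is $q_{12}=N^{-1}\sum_xs_x^{(1)}s_x^{(2)}$.

\smallskip
\noindent{\bf Theorem.} {\em Let $P$ be any random distribution satisfying Eq.~\eqref{mom}.

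(i) The limits $q_j$ exist and do not depend on the corner spins. Neither does the limiting distribution of $|\langle s_x\rangle|$ at each level. Moreover $q>0$, $q_1>0$, and $q_j\to1$ as $j\to\infty$.

(ii) With high probability, all gaps of a level-$n$ triangle exceed $\lambda^n$ in magnitude, where $\lambda>1$ is independent of $P$.

(iii) With free corners, the distribution of $q_{12}$ tends to $\frac12(\delta_q+\delta_{-q})$.

(iv) The distributions in (i), the $q_j$ and $q$ are continuous at $P$, under weak convergence with common constants in Eq.~\eqref{mom}. For uniformly bounded bonds, so is the energy per site.

(v) The only distributions satisfying Eq.~\eqref{mom} that give no order are the point masses at $J\le0$. For these $q_j=q=0$, and $q_j,q\to0$ along any sequence of random distributions converging weakly to one of them.}

\smallskip
\noindent{\em Proof.} (i) Existence and independence of the corner spins follow from Eq.~\eqref{cauchy}. A site of level $j$ takes its guided value with thermal probability at least $1-\Pi_{j-1}$. Hence $q_j\ge1-4\zeta_{j-1}\to1$, and $q>0$.

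For $q_1$, let $x$ have level 1 and neighbors $1,2,3$, and put $g_i=\tanh J_i$. Let $m_i$, $m_{il}$ and $m_{123}$ be the thermal averages of products of the neighboring spins when $x$ is deleted. They are independent of the $g_i$, and
\[
\langle s_x\rangle=\frac{\sum_ig_im_i+g_1g_2g_3m_{123}}{1+\sum_{i<l}g_ig_lm_{il}} .
\]
The denominator is at most 4. Given the $m$'s, the mean square of the numerator is at least
\[
\Var(g_1)\,\E(m_1+g_2g_3m_{123})^2\ge\Var(g_1)\Var(g_2g_3)\,m_1^2,
\]
as one sees by minimizing over $m_{123}$. Both variances are positive.

For $k\ge2$, at least a fraction $3^{1-k}$ of the level-1 sites have a neighbor of level $k$, which we label 1. Deleting $x$ multiplies thermal probabilities by at most $e^{|J_1|+|J_2|+|J_3|}$. For large fixed $k$, Eq.~\eqref{freeze} therefore gives $|m_1|\ge1/2$ with probability at least $1/2$, uniformly in $n$. Hence $q_1>0$.

(ii) This follows from (a), (c) and Lemma 3.

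(iii) First fix the corners. Then $\E\langle q_{12}\rangle\to q$, and $\E\langle q_{12}^2\rangle=\E\langle s_xs_y\rangle^2$ for independent uniformly chosen sites $x,y$. As $n\to\infty$ and then $k\to\infty$, these sites lie inside different level-$k$ triangles with probability tending to 1. Given the corner spins of those two triangles, $s_x$ and $s_y$ are thermally independent. By Eq.~\eqref{freeze} and $\Gamma_k\to0$, $|\langle s_xs_y\rangle|$ is approximated in the mean by the product of the two variables $O_k(+,+,+)$, which are independent. Thus $\E\langle q_{12}^2\rangle\to q^2$, and $q_{12}\to q$ in mean square for each of the eight corner configurations.

Now free the corners. The outer bonds are bounded in probability, so by (ii) a single class carries all but $o(1)$ of the thermal weight, with high probability. Each replica picks one of the two members of this class with equal probability, which gives $q_{12}\to\pm q$.

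(iv) $O_n(+,+,+)$ and the maximum in $\Gamma_n$ are bounded continuous functions of finitely many bonds. Choose $n$ so that $\Gamma_n$ is small at $P$ and $\zeta_n$ is small throughout a neighborhood of $P$. Equation~\eqref{cauchy} then approximates the thermodynamic limit, uniformly near $P$, by a quantity that is continuous in $P$. For the energy we use $O_n=\langle s_xs_y\rangle$, since every bond other than the outer three is a spoke.

(v) For uniform bonds $J$, all renormalized spokes at a given level have one value $L$. By Eq.~\eqref{rg}, $z=e^{2L}$ obeys the known recursion $z\mapsto z^2-z+1$, starting from $e^{2J}$~\cite{Serva}. For $J>0$, $L$ eventually grows geometrically and $|h|\ge L$. The $\pi_t$ are then summable over levels, and the high-level sites are ordered as in (i).

For $J\le0$, $z\to1$ and $L\to0$. Three consecutive downward steps along the $\Delta_i$ replace all three corners by new centers with probability $2/9$. When this happens at a high level, the new corner spins are within $O(|L|)$ of being uniformly distributed, whatever the earlier spins. Uniformly distributed corner spins give $\langle s_x\rangle=0$. Disjoint triples of steps are independent, so $\E\max_s|\langle s_x\rangle|$, computed in $\Delta_n$, tends to 0. For fixed $n$ this quantity is continuous in $P$, and it bounds $\E|\langle s_x\rangle|$ in every larger network. This proves (v). \qed

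\smallskip
Since $P$ includes the temperature, the Theorem holds at every finite temperature. It covers the percolation, attenuated-bond and $\pm J$ models of Ref.~\cite{KHB} at all concentrations $0<p<1$. The boundary condition used there sums over the up-magnetized corner configurations, one from each class. By (ii) a single one of them dominates, so that boundary condition gives the same $q_1$.

The type of order can be identified in three cases. Let the corners be $+$, and let $m$ be the disorder-averaged magnetization per site. For nonnegative bonds, Griffiths' inequality $\langle s_x\rangle\ge0$~\cite{Griffiths} gives $\liminf m\ge q>0$. For symmetric $P$, gauge invariance gives $\E\langle s_xs_y\rangle=0$ for distinct noncorner sites. The magnetization then vanishes in mean square while $q>0$, and the system is a spin glass at all temperatures. For the $\pm J$ model with antiferromagnetic concentration $p$, Nishimori's identity $\E\langle s_x\rangle=\E\langle s_x\rangle^2$ holds on the line $e^{2J}=(1-p)/p$~\cite{Nishimori}. Hence $m\to q>0$ on this line for all $0<p<1/2$, and the ferromagnetic phase reaches $p=1/2$ at infinite temperature.

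Parts (iv) and (v) revise the phase diagram of Ref.~\cite{KHB}. In the $\pm J$ model, $q_1$ and $q$ are continuous on the whole region $J>0$, $0<p\le1$. They do not jump at the boundary of the ferromagnetic phase, and that boundary carries no latent heat. As $p\to1$, they vanish continuously, and so does the magnetization, since $m^2$ is at most the site average of $\E\langle s_x\rangle^2$.

In conclusion, under a weak moment condition, independent bonds order the Apollonian network at all temperatures unless they are constant and nonpositive. The ordered phase has the positive stiffness and the two-valued overlap of the droplet picture~\cite{FH}. Our value of $\lambda$ is very close to 1 and is not an estimate of the true stiffness exponent. We have not located the boundary between the ferromagnetic and spin-glass phases, nor decided whether the magnetization is continuous across it. In particular, we have proved order in the diluted antiferromagnet but have not proved that its magnetization vanishes.

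\begin{thebibliography}{99}
\bibitem{Andrade} J. S. Andrade, Jr., H. J. Herrmann, R. F. S. Andrade, and L. R. da Silva, Phys. Rev. Lett. {\bf 94}, 018702 (2005).
\bibitem{Doye} J. P. K. Doye and C. P. Massen, Phys. Rev. E {\bf 71}, 016128 (2005).
\bibitem{AH} R. F. S. Andrade and H. J. Herrmann, Phys. Rev. E {\bf 71}, 056131 (2005).
\bibitem{Serva} M. Serva, U. L. Fulco, and E. L. Albuquerque, {\em Ising models on the regularized Apollonian network}, arXiv:1308.3259 (2013).
\bibitem{KHB} C. N. Kaplan, M. Hinczewski, and A. N. Berker, Phys. Rev. E {\bf 79}, 061120 (2009); arXiv:0811.3437.
\bibitem{Kim} D.-H. Kim, G. J. Rodgers, B. Kahng, and D. Kim, Phys. Rev. E {\bf 71}, 056115 (2005).
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. {\bf 93}, 379 (1984).
\bibitem{Pei} Y. R. Pei, {\em Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice}, arXiv:2609.38220 (2026).
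\bibitem{LO} P. Erd\H{o}s, Bull. Amer. Math. Soc. {\bf 51}, 898 (1945); B. A. Rogozin, Theory Probab. Appl. {\bf 6}, 94 (1961).
\bibitem{GKM} A. Gorodetski, V. Kleptsyn, and G. Monakov, {\em Central limit theorem for non-stationary random products of $SL(2,\mathbb R)$ matrices}, arXiv:2411.12003 (2024).
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478, 484 (1967).
\bibitem{Nishimori} H. Nishimori, {\em Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press, 2001), Chap.~4.
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. {\bf 56}, 1601 (1986).
\end{thebibliography}

\end{document}
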